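\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
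\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title{Good reduction and smooth limits of symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in all characteristics, when the symmetric product $C^{(n)}$ of a curve of genus $g\geq 2$ has good reduction. For $n\leq 2g-3$ this happens precisely when $C$ has good reduction. For $n\geq 2g-2$ it happens precisely when the Jacobian does, subject to a parity condition which disappears over an algebraically closed residue field.

Over the complex numbers, and for $g\geq 3$, we deduce that every smooth projective deformation of $C^{(n)}$, however distant, is a symmetric product if $2\leq n\leq g$. We also show that in the borderline dimension $n=2g-3$ the cohomology ring, together with the canonical class, forces the Albanese variety to be a Jacobian, provided that the canonical class is not nef.
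\end{abstract}

\maketitle

\section{Introduction}

Whether an abelian variety has good reduction can be read off from the monodromy on its first cohomology \cite{ST}. For a curve this is not enough, since a curve can break at a separating node while its Jacobian stays smooth. Oda \cite{Oda} showed that the missing information is carried by the non-abelian part of the fundamental group. In higher dimensions complete criteria are scarce. K3 surfaces have one, up to unramified extensions and granted semistable reduction \cite{LM}, but there are surfaces of general type \cite{Fri} and Calabi--Yau threefolds \cite{CvS} which degenerate with trivial monodromy on cohomology and admit no smooth filling.

The symmetric products $C^{(n)}$ of a curve lie between the two classical cases. For $n\geq 2$ their fundamental group is that of the Jacobian, and their cohomology is built from exterior powers of $H^1(C)$, so neither invariant notices a separating node. On the other hand, $C^{(n)}$ determines $C$ once the genus is at least three \cite{Fak}. Does the reduction of $C^{(n)}$ follow the curve or the Jacobian?

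In this paper we answer that question for every $n$. It follows the curve up to $n=2g-3$, and the Jacobian from $n=2g-2$ on. We then apply the answer to the problem of deciding which complex manifolds are deformations of symmetric products.

\subsection{Good reduction}
Let $R$ be a complete discrete valuation ring, with fraction field $K$ and perfect residue field $k$ of characteristic $p\geq 0$. Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq 2$ over $K$, and $J$ its Jacobian.

\begin{Defn}
A smooth projective $K$--variety has \textbf{good reduction} if it is the generic fibre of a smooth proper $R$--scheme.
\end{Defn}

Suppose that $J$ has good reduction. Then the minimal regular model $\cC$ of $C$ is semistable \cite{DM}, and its geometric special fibre is of \emph{compact type}: the dual graph is a tree $T$. The group $\Gal(\bar k/k)$ acts on $T$.

\begin{TheoremA}
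\leavevmode
\begin{enumerate}
\item[(a)] Let $1\leq n\leq 2g-3$. Then $C^{(n)}$ has good reduction if and only if $C$ has good reduction.
\item[(b)] Let $n\geq 2g-2$. Then $C^{(n)}$ has good reduction if and only if $J$ has good reduction and, in addition, either $n$ is even or $\Gal(\bar k/k)$ fixes a vertex of $T$.
\end{enumerate}
Whenever a smooth proper model exists, there is a projective one.
\end{TheoremA}

\begin{Ex}
Let $g=2$, and suppose that the geometric special fibre of $\cC$ consists of two elliptic curves, conjugate over $k$, which meet at one point. Then $C^{(n)}$ has good reduction exactly when $n$ is even. For $n=2$ the smooth model is easy to see, because $C^{(2)}$ is the blow-up of $J$ at a point.
\end{Ex}

\subsection{Deformations in the large}
The next two theorems are over $\C$. Kempf \cite{Kem}, for non-hyperelliptic curves, and Fantechi \cite{Fan}, in general, proved that for $g\geq 3$ the \emph{small} deformations of $C^{(n)}$ all come from deformations of $C$.

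\begin{TheoremB}
Let $g\geq 3$ and $2\leq n\leq g$. Let $\cX\to S$ be a smooth projective morphism to a connected variety. If one fibre is the $n$th symmetric product of a smooth curve of genus $g$, then so is every fibre.
\end{TheoremB}

The corresponding statement is false for every $n\geq 2g-2$ (Remark \ref{failure}). In the last dimension before this threshold, one can recognise the Jacobian without having a family at all.

\begin{TheoremC}
Let $g\geq 3$ and $n=2g-3$. Let $X$ be a smooth projective $n$--fold whose canonical class is not nef. Suppose that, for a curve $C$ of genus $g$, there is a graded ring isomorphism
\[ H^*(X;\Z)\cong H^*(C^{(n)};\Z) \]
which respects the orientation and the canonical class. Then the Albanese variety of $X$ is the Jacobian of a smooth curve $Z$ of genus $g$. The Albanese map is a $\PS^{g-3}$--bundle away from an Abel--Jacobi copy of $Z$, and its fibres over $Z$ are isomorphic to $\PS^{g-2}$.
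\end{TheoremC}

This too fails for $n\geq 2g-2$, where the Albanese variety can be a polarised product of elliptic curves.

\subsection{Relation to other degenerations of symmetric products}
The usual models of $C^{(n)}$ are made from divisors on a model of $C$, and their special fibres are singular whenever that of the curve is. The closest earlier work that we know is that of van Opstall \cite{vO}, who describes stable limits of symmetric squares over $\C$. Brandt and Ulirsch \cite{BU} treat all $n$ and identify the non-archimedean skeleton.

Our smooth models parametrise instead line bundles with a section, where the section may vanish identically on some components. Sections of line bundles of a fixed multidegree on a curve of compact type are familiar from the theory of limit linear series; see Esteves--Osserman \cite{EO} for their relation to Abel maps.

\subsection{Relation to the Schottky problem}
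There are characterisations of symmetric products by Mendes Lopes, Pardini and Pirola \cite{MPP} and by S\'aez \cite{Sae}. These assume that the variety contains suitable subvarieties. In Theorem C the curve is not given, and the task is to produce it. Once it has been found, we conclude by the criterion of Matsusaka and Ran.

\subsection{Outline of the argument}

\subsubsection{The obstruction}
A separating node becomes non-separating in a suitable cyclic \'etale cover of the curve. This is a standard device in anabelian geometry (compare \cite{Oda,Tam}). Being abelian, the cover has a counterpart over $C^{(n)}$. Each non-trivial eigenspace of its cohomology has the form $\Lambda^nV$, where $V$ is an eigenspace of dimension $2g-2$ in the first cohomology of the covering curve. The exterior power remembers the monodromy on $V$ up to a finite ambiguity exactly when $1\leq n\leq 2g-3$.

\subsubsection{The models}
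The degree $2g-2$ is also the first in which one can choose a multidegree which dominates that of the dualising sheaf. With such a choice the spaces of sections have constant dimension, except at one point when $n=2g-2$, and the jump at that point is transverse.

\subsubsection{What is left open}
Theorem A is complete, but the deformation problem is not settled in the range $g<n\leq 2g-3$. There Theorem A shows that the underlying curves cannot degenerate. We do not prove that the limit variety is the symmetric product of the limit curve. Likewise, Theorem C does not assert that $X$ is isomorphic to $Z^{(2g-3)}$.

\subsubsection{Navigation}
Section \ref{obstruction} establishes the obstruction and Section \ref{models} constructs the models; Theorem A and its topological form, Corollary \ref{topological}, are proved at the end of Section \ref{models}. Theorem B is the subject of Section \ref{limits}. Section \ref{schottky}, on Theorem C, can be read on its own. The facts that we need about the cohomology ring are collected in an appendix.

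\section{Twisted monodromy of symmetric products}\label{obstruction}

Fix a prime $\ell\neq p$ and put $G=\Z/\ell$. In this section $H^*(\,\cdot\,)$ denotes \'etale cohomology over $\bar K$, with coefficients in $\bar\Q_\ell$. For a character $\chi$ of $G$, a subscript $\chi$ denotes the isotypic part.

\subsection{Cyclic covers}
Let $D\to C$ be a $G$--torsor, with $D$ geometrically connected. The group $G^n\rtimes S_n$ acts on $D^n$. Let $G_0\subset G^n$ be the kernel of the sum map, and set
\[ Y=D^n/(G_0\rtimes S_n). \]
The quotient group $G^n/G_0=G$ acts on $Y$, and $Y/G=C^{(n)}$. The following calculation is well known; it goes back to Deligne's treatment of geometric class field theory.

\begin{Lem}\label{exterior}
The map $Y\to C^{(n)}$ is a $G$--torsor. For $\chi\neq 1$, the space $V_\chi=H^1(D)_\chi$ has dimension $2g-2$, and there is a Galois--equivariant isomorphism
\[ H^n(Y)_\chi\cong\Lambda^nV_\chi . \]
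\end{Lem}

\begin{proof}
Suppose that $((\gamma_i),\sigma)\in G^n\rtimes S_n$ fixes a geometric point of $D^n$. As $G$ acts freely on $D$, the $\gamma_i$ add up to zero along each cycle of $\sigma$. Hence $(\gamma_i)\in G_0$. So $G$ acts freely on $Y$, which proves the first claim.

By the Lefschetz formula, the virtual representation $\sum(-1)^iH^i(D)$ of $G$ is $2-2g$ times the regular representation. The action on $H^0(D)$ and $H^2(D)$ is trivial, so $H^*(D)_\chi=V_\chi$, of dimension $2g-2$. By the K\"unneth formula, $H^*(Y)_\chi$ is the space of $S_n$--invariants in $V_\chi^{\otimes n}$. Since $V_\chi$ lies in odd degree, permutations act with their signs, and the invariants are $\Lambda^nV_\chi$.
\end{proof}

\begin{Lem}\label{jacobian}
If $C^{(n)}$ has good reduction for some $n\geq 1$, then so does $J$.
\end{Lem}

\begin{proof}
We have $H^1(C^{(n)})=H^1(C^n)^{S_n}=H^1(C)$. This representation is unramified, by smooth and proper base change. Apply the N\'eron--Ogg--Shafarevich criterion \cite[Theorem 1]{ST}.
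\end{proof}

\begin{Prop}\label{covers}
Assume that $k$ is algebraically closed, that $1\leq n\leq 2g-3$, and that $C^{(n)}$ has good reduction. Then, for every $D$ as above, $\Gal(\bar K/K)$ acts on $H^1(D)$ through a finite group.
\end{Prop}

\begin{proof}
Let $\cX$ be a smooth proper model of $C^{(n)}$. The map $\pi_1(C^{(n)}_{\bar K})\to\pi_1(\cX)$ induces an isomorphism of maximal prime--to--$p$ quotients \cite[X.2.1, X.3.9]{SGA1}. So there is a $G$--torsor over $\cX$ whose generic fibre becomes isomorphic to $Y$ over a finite extension $K'$ of $K$. This torsor is smooth and proper over $R$, and so $\Gal(\bar K/K')$ acts trivially on $H^n(Y)$. By Lemma \ref{exterior} it acts trivially on $\Lambda^nV_\chi$ for each $\chi\neq 1$.

An element of $\GL(V_\chi)$ which acts trivially on $\Lambda^nV_\chi$ preserves every $n$--plane. As $1\leq n<\dim V_\chi$, it preserves every line. It is therefore a scalar, and indeed an $n$th root of unity. Thus the Galois action on $V_\chi$ is finite for $\chi\neq1$. The remaining summand of $H^1(D)$ is $H^1(C)$, on which the action is trivial by Lemma \ref{jacobian}.
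\end{proof}

\subsection{Separating nodes}

\begin{Lem}\label{loop}
Let $C_0$ be a singular stable curve of compact type over an algebraically closed field. There is a connected $G$--torsor $D_0\to C_0$ whose dual graph is not a tree.
\end{Lem}

\begin{proof}
A node divides $C_0$ into connected curves $C'$ and $C''$. By stability each contains a component of positive genus, and each can be contracted onto that component. So there are connected $G$--torsors $D'\to C'$ and $D''\to C''$. Identify their fibres over the node equivariantly. The result is a union of two connected curves which meet in $\ell\geq 2$ points.
\end{proof}

\begin{Prop}\label{low}
If $1\leq n\leq 2g-3$ and $C^{(n)}$ has good reduction, then $C$ has good reduction.
\end{Prop}

\begin{proof}
By Lemma \ref{jacobian} and \cite[Theorem 2.4]{DM}, $C$ has a stable model over $R$, whose special fibre is of compact type. We must show that this fibre is smooth. For that purpose we may replace $R$ by its completed strict henselisation, so that $k$ is algebraically closed.

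Suppose that the special fibre is singular. The torsor $D_0$ of Lemma \ref{loop} lifts to a $G$--torsor $\cD$ over the stable model \cite[X.2.1]{SGA1}. This is a semistable curve over $R$, with smooth, geometrically connected generic fibre $D$. As the dual graph of $D_0$ contains a cycle, the semi-abelian scheme $\Pic^0_{\cD/R}$ has a non-trivial torus in its special fibre. After any finite extension of $K$, this scheme is the identity component of the N\'eron model \cite[\S\S 7.4, 9.2]{BLR}. Hence the Jacobian of $D$ does not have potentially good reduction. By \cite[Theorem 2]{ST} the Galois action on $H^1(D)$ is infinite, contrary to Proposition \ref{covers}.
\end{proof}

\section{Smooth models from curves of compact type}\label{models}

\subsection{Line bundles with a section}
In this subsection $R$ need not be complete. Let $\cC\to\operatorname{Spec}R$ be a semistable model of $C$ whose geometric special fibre $C_0$ is of compact type, with dual tree $T$. Write $\omega$ for the relative dualising sheaf. A \textbf{multidegree} is an integer--valued function on the vertices of $T$, and $|e|$ denotes the sum of the values of $e$.

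\begin{Lem}\label{negative}
Let $M$ be a line bundle on $C_0$ which has degree $\leq 0$ on every component. If $H^0(M)\neq 0$, then $M$ is trivial.
\end{Lem}

\begin{proof}
A section which is not identically zero on a component has no zeros there. It is then not identically zero on the neighbouring components. Since $C_0$ is connected, it has no zeros at all.
\end{proof}

\begin{Prop}\label{model}
Suppose that there is a $\Gal(\bar k/k)$--invariant multidegree $e\geq 0$ with $|e|=n-(2g-2)$. Then $C^{(n)}$ has a smooth projective model over $R$.
\end{Prop}

\begin{proof}
\textbf{1. The base.} Let $d$ be the multidegree of $\omega$ plus $e$. Inside $\Pic^n_{\cC/R}$, let $\cP$ be the open subspace formed by the generic fibre and by the part of the special fibre where the multidegree is $d$. This makes sense because $d$ is Galois--invariant. It is a torsor under $\Pic^0_{\cC/R}$, which is an abelian scheme since $T$ is a tree. Hence $\cP$ is a smooth projective $R$--scheme \cite[\S\S 6.4, 6.5, 9.4]{BLR}.

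\textbf{2. The model.} Assume for now that the smooth locus of $\cC$ has a section. There is then a Poincar\'e bundle $\cL$ on $\cC\times_R\cP$. Let $\pi$ be the projection to $\cP$, and put
\[ \cM=\omega\otimes\cL^{-1},\qquad \cQ=R^1\pi_*\cM,\qquad \cX=\Proj\Sym\cQ . \]
The formation of $\cQ$ commutes with base change. By duality its fibre at a line bundle $L$ is $H^0(L)^\vee$. So $\cX$ parametrises line bundles with a non-zero section, taken up to scale. Its generic fibre is the scheme of effective divisors of degree $n$ on $C$, that is, $C^{(n)}$ \cite[\S 8.2]{BLR}.

\textbf{3. Smoothness.} If $e\neq 0$, then $\cM$ has no sections on any fibre of $\pi$, by Lemma \ref{negative}. So $\cQ$ is locally free of rank $n-g+1$, and $\cX$ is a projective bundle over $\cP$.

If $e=0$, use $\cM$ to identify $\cP$ with $\Pic^0_{\cC/R}$. Away from the zero section, Lemma \ref{negative} again shows that $\cQ$ is locally free. At the origin of the special fibre we have $h^0=1$ and $h^1=g$. On a neighbourhood $U$ of this point, $R\pi_*\cM$ is therefore represented by a complex
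\[ \cO_U\xrightarrow{\ (y_1,\dots,y_g)\ }\cO_U^{\,g} \]
whose differential vanishes at the point. The $y_i$ vanish on a closed subscheme through this point exactly when, locally, the section $1$ on the fibre extends to a section of $\cM$ over that subscheme. Such an extension trivialises $\cM$. So the $y_i$ generate the ideal of the zero section, and hence form a system of relative coordinates at the origin. Over $U$ we have
\[ \cX=\Big\{\sum x_iy_i=0\Big\}\subset U\times\PS^{g-1}. \]
The relative differential of the equation is $\sum x_i\,dy_i\neq 0$ along the fibre over the origin. Thus $\cX$ is smooth over $R$.

\textbf{4. Descent.} In general, a section exists after an \'etale extension of $R$. Two Poincar\'e bundles differ by a line bundle from $\cP$, through an isomorphism which is unique up to a unit on $\cP$. Neither ambiguity affects $\Proj\Sym\cQ$, so $\cX$ carries a canonical descent datum over $\cP$. In both cases of Step 3, the anticanonical bundle of $\cX$ is isomorphic to $\cO(n-g+1)$ locally over $\cP$. It is thus relatively ample. The descent datum is therefore effective, and the descended scheme is projective.
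\end{proof}

\subsection{A parity obstruction}
Let $R$ be complete again. Suppose that $J$ has good reduction, and let $\cC$ be the minimal regular model.

\begin{Lem}\label{parity}
If $C^{(n)}$ has good reduction, there is a $\Gal(\bar k/k)$--invariant multidegree $d$ with $|d|=n$.
\end{Lem}

\begin{proof}
Let $\cX$ be a smooth proper model. Its special fibre is smooth and geometrically connected, so $k$ is algebraically closed in its function field $F$. Let $O$ be the local ring of $\cX$ at the generic point of that fibre. It is a discrete valuation ring with residue field $F$. The scheme $\cC\times_R\cX$ is smooth over $\cC$, hence regular, and so its localisation $\cC_O$ is regular.

The generic point of $C^{(n)}$ defines an effective divisor of degree $n$ on the generic fibre of $\cC_O$. Its closure is a Cartier divisor. The multidegree of the closure is invariant under the absolute Galois group of $F$, and this group maps onto $\Gal(\bar k/k)$.
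\end{proof}

\subsection{Proof of Theorem A}
If $C$ has a smooth model, its relative symmetric product is a smooth projective model of $C^{(n)}$. Together with Proposition \ref{low}, this gives (a).

For (b), we may assume that $J$ has good reduction, by Lemma \ref{jacobian}. If the Galois group fixes a vertex of $T$, apply Proposition \ref{model} with $e$ concentrated at that vertex.

Otherwise the centre of $T$ is an invariant edge, and some element of the Galois group exchanges the two halves into which this edge divides $T$. Every invariant multidegree then has even sum. So for odd $n$ there is no smooth proper model, by Lemma \ref{parity}. For even $n$, apply Proposition \ref{model} with $e$ equal to $(n-2g+2)/2$ at each end of the central edge, and to zero elsewhere. \qed

\subsection{The topological form of the criterion}
Let $\cC\to B$ be a family of stable curves of genus $g\geq 2$ over a smooth complex algebraic curve, smooth away from a point $0\in B$. Let $\phi_n$ be the monodromy of the family of $n$th symmetric products around $0$.

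\begin{Cor}\label{topological}
The following are equivalent.
\begin{enumerate}
\item After a finite base change, the family of symmetric products extends across $0$ as a smooth projective family.
\item Some positive power of $\phi_n$ is smoothly isotopic to the identity.
\item Some positive power of $\phi_n$ is homotopic to the identity.
\item The fibre $C_0$ is smooth, or else $n\geq 2g-2$ and $C_0$ is of compact type.
\end{enumerate}
\end{Cor}

\begin{proof}
Proposition \ref{model} gives (4)$\Rightarrow$(1), and (1)$\Rightarrow$(2)$\Rightarrow$(3) is clear. Assume (3). After a base change, $\phi_n$ is homotopic to the identity. The monodromy on $H^1$ of the curve is then trivial, so $C_0$ is of compact type by the Picard--Lefschetz formula.

Suppose that $n\leq 2g-3$ and that $C_0$ is singular. Extend the torsor of Lemma \ref{loop} over a small disc, and form the covers $Y$ of the smooth fibres. Their monodromy is a lift of $\phi_n$, so it is homotopic to a deck transformation. It therefore has finite order on each $\Lambda^nV_\chi$. As in Proposition \ref{covers}, the monodromy on $H^1(D)$ has finite order. This contradicts the Picard--Lefschetz formula, because $D_0$ has a non-separating node.
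\end{proof}

\begin{Ex}
Suppose that $\cC$ is non-singular and that $C_0$ has a single, separating node. Perutz \cite{Per} shows that the relative Hilbert scheme of $n$ points is a Morse--Bott fibration, with critical locus the $(n-1)$st symmetric product of the normalisation of $C_0$. He also shows that the monodromy of such a fibration is a fibred Dehn twist along a circle bundle over each component of the critical locus. For $n\geq 2$ the product $\phi_n$ of these twists acts trivially on the fundamental group and on cohomology. By Corollary \ref{topological} it nevertheless has infinite order, even up to homotopy, if $n\leq 2g-3$. If $n\geq 2g-2$ it is smoothly isotopic to the identity, since Proposition \ref{model} needs no base change.
\end{Ex}

\section{Limits of symmetric products}\label{limits}

From now on we work over $\C$, with the classes $\eta$ and $\theta$ of Appendix \ref{cohomology}. We use two results from the literature.
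\begin{itemize}
\item (Fantechi \cite{Fan}.) For $g\geq 3$ and $n\geq 2$, the map from the deformation functor of $C$ to that of $C^{(n)}$ is an isomorphism.
\item (Wi\'sniewski \cite{Wis}.) In a smooth projective family over a connected base, if one fibre has nef canonical class then all fibres do.
\end{itemize}

\subsection{Proof of Theorem B}
\textbf{1. Reduction to a valuation ring.} Any two points of $S$ are joined by a chain of curves, so we may suppose that $S$ is a smooth connected curve. By Fantechi's theorem and Grothendieck's existence theorem, $\cX$ is a relative symmetric product over the completed local ring at the given point. So its generic fibre becomes a symmetric product over some extension field of $\C(S)$. Spread this out over a finitely generated $\C(S)$--algebra and specialise at a closed point: the extension may be taken to be finite. Replace $S$ by the corresponding cover.

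Take any point of $S$, let $R\cong\C[[t]]$ be its completed local ring, and write $\cX$ again for the family over $R$. It is a smooth projective model of $C^{(n)}$, for a curve $C$ over $K$. As $n\leq g\leq 2g-3$, Theorem A provides a smooth model $\cC$ of $C$. Put $\cY=\cC^{(n)}$. We shall show that the special fibres $X_0$ and $Y_0$ are isomorphic. Finite extensions of $K$ do not alter these fibres, and we make them freely.

\textbf{2. The models agree in codimension one.} Let $\cP=\Pic^n_{\cC/R}$. By Weil's extension theorem \cite[\S 4.4]{BLR}, the Abel map of the generic fibre extends to a morphism $u\colon\cX\to\cP$. We write $u$ also for the Abel map of $\cY$. The two maps have the same image $\cW$. The map $\cY\to\cW$ is an isomorphism over the open set where $h^0=1$, and this set meets the special fibre $W_0$ because $n\leq g$. So the local ring of $\cW$ at the generic point of $W_0$ is the valuation ring of $Y_0$.

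The irreducible variety $X_0$ maps onto $W_0$. Its valuation ring therefore dominates that of $Y_0$, and the two are equal. Hence the birational map $\cX\dashrightarrow\cY$ is an isomorphism in codimension one. Since $X_0$ and $Y_0$ are principal divisors,
\[ \Pic(\cX)=\Pic(C^{(n)})=\Pic(\cY). \]

\textbf{3. Comparison of ample classes.} A section of $\cC$ determines a line bundle of class $\eta$, for which we use the same letter. On $\cY$ it is $u$--ample, as it restricts to $\cO(1)$ on every complete linear system. Suppose that it is also $u$--ample on $\cX$. Adding the pullback of a sufficiently ample bundle on $\cP$, we get a line bundle which is ample on both models. Its two section rings coincide by Step 2, so $\cX\cong\cY$. (This is the argument of Matsusaka and Mumford \cite{MM}.)

Suppose, then, that $\eta$ is not $u$--ample on $\cX$. In particular $u$ is not finite on $\cX$, so it contracts a curve $\Gamma\subset X_0$. By \eqref{H2}, after a finite extension we can write an ample bundle on $\cX$ as $s\eta+u^*M$, with $s\in\Z$. Here $s\neq 0$ because of $\Gamma$, and $s>0$ would make $\eta$ relatively ample. So $s<0$ and $\eta\cdot\Gamma<0$.

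Since $s<0$, the geometric generic fibre contains no pencil of divisors. Every curve of genus $g$ has a pencil of degree $n$ when $2n\geq g+2$ \cite[Chapter V]{ACGH}. Hence $2n\leq g+1$, and either $n\leq g-2$ or $(g,n)=(3,2)$.

If $n\leq g-2$, then by \eqref{canonical}
\[ K_{X_0}\cdot\Gamma=(g-1-n)\,\eta\cdot\Gamma<0 . \]
The same formula shows that the symmetric product in our family has nef canonical class. This contradicts Wi\'sniewski's theorem.

If $(g,n)=(3,2)$, then $K_{Y_0}=\theta$ is nef. The surface $X_0$ is birational to $Y_0$, so it is an iterated blow-up of $Y_0$. The two have the same Euler characteristic, and so $X_0\cong Y_0$. \qed

\begin{Rk}\label{failure}
Let $g\geq 3$ and $n\geq 2g-2$. Apply Proposition \ref{model} to a degeneration whose limit $C_0$ is a singular stable curve of compact type. The Albanese variety of the special fibre $X_0$ is the Jacobian of $C_0$, and its polarisation $\theta$ is decomposable. Formula \eqref{square} holds for $X_0$, since it holds for the nearby fibres.

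Suppose that $X_0$ were a symmetric product of a smooth curve, with theta class $\theta'$. Then \eqref{square} would give $(\theta+\theta')(\theta-\theta')=0$. By hard Lefschetz, $\theta'=\theta$. This is impossible, because $\theta'$ is indecomposable. So Theorem B does not extend to this range.
\end{Rk}

\section{Recognising a Jacobian}\label{schottky}

Let $X$ be as in Theorem C, and let $a\colon X\to A$ be its Albanese map. Put
\[ r=n-g+1=g-2 . \]
We transfer $\eta$ and $\theta$ to $X$ by the given isomorphism, so that $K_X=\theta-r\eta$. Since $H^*(A;\Z)=\Lambda^*H^1(X;\Z)$, we can also regard $\theta$ as a unimodular class on $A$. We do not yet know that it is a polarisation.

\subsection{The Albanese map as a contraction}

\begin{Lem}\label{contraction}
The map $a$ is surjective, with connected fibres of dimension at most $r$. There is an $a$--ample line bundle $L$ with $c_1(L)=\eta$, and $K_X+rL$ is pulled back from $A$. A general fibre $F$ has $L^{r-1}\cdot F=1$. Moreover $\int_A\theta^g/g!=1$, and \eqref{poincare} holds with $a$ in place of $u$.
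\end{Lem}

\begin{proof}
By \eqref{H2}, an ample class has the form $s\eta+a^*\beta$. As $K_X$ is not nef, there is a rational curve on which it is negative. This curve is contracted by $a$, so $\eta$ is positive on it, and therefore $s>0$. Thus $\eta$ is ample on every fibre.

We have $\int_X\eta^{r-1}\theta^g/g!=1$. So $a$ is surjective, and the two integers $\eta^{r-1}\cdot F$ and $\int_A\theta^g/g!$ have product $1$. The first is positive, so both are $1$. It follows that $F$ is irreducible, and hence that all fibres are connected. It also follows that $a_*$ corresponds to $u_*$ under the given isomorphism, so \eqref{poincare} and \eqref{square} hold for $a$.

Relation \eqref{macdonald}, with $m=g-1$, shows that $\eta^{r+1}$ lies in the ideal generated by $H^1$. So $\eta^{r+1}$ vanishes on fibres, and these have dimension at most $r$. (For symmetric products themselves, this is Kallel's derivation of Clifford's theorem \cite{Kal}.)

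By \eqref{square}, the class $\theta^2$ on $A$ has type $(2,2)$. Let $\delta$ be the derivation which acts as $p-q$ on $H^{p,q}(A)$. Then $\theta\wedge\delta\theta=0$. Multiplication by a symplectic form is injective on two--forms in dimension $2g\geq 6$, so $\delta\theta=0$. Thus $\theta$ has type $(1,1)$, and so does $\eta$. Choose $L$ with $c_1(L)=\eta$. Then $K_X+rL$ has class $\theta$, and it is a pullback because $\Pic^0(X)=a^*\Pic^0(A)$.
\end{proof}

We now need the relative base--point--freeness theorem of Andreatta and Wi\'sniewski \cite[Theorem 5.1]{AW}, in the following form. Let $a$ be a projective morphism with connected fibres from a smooth variety onto a normal one. Let $L$ be an $a$--ample line bundle, with $K+rL$ a pullback. Then $a^*a_*L\to L$ is surjective along every fibre of dimension at most $r$.

\begin{Lem}\label{local}
Let $z\in A$. If $a^{-1}(z)$ has dimension $r-1$, then $a$ is a $\PS^{r-1}$--bundle near $z$. Otherwise, over a neighbourhood $U$ of $z$,
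\[ a^{-1}(U)\cong\Big\{\sum_{i=0}^r x_iy_i=0\Big\}\subset U\times\PS^r, \]
where the functions $y_i$ vanish at $z$ and have independent differentials there. In both cases $L$ corresponds to $\cO(1)$.
\end{Lem}

\begin{proof}
Let $d\in\{r-1,r\}$ be the dimension of the fibre. By the theorem just quoted, we can choose $d+1$ sections of $L$, defined near the fibre, with no common zero on it. For small $U$ they define a morphism
\[ f\colon X_U=a^{-1}(U)\to U\times\PS^d , \]
which is finite because $L$ is $a$--ample. As $L^{r-1}\cdot F=1$, it maps a general fibre birationally onto a linear subspace. So $f$ is birational onto its image. If $d=r-1$, it is an isomorphism.

Let $d=r$. After shrinking $U$, the image is a hypersurface $X'=\{\sum x_iy_i=0\}$. It is irreducible, so the common zero set of the $y_i$ has codimension at least two. This set contains $z$. Over its complement $X'$ is smooth, and $f$ is an isomorphism.

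By duality, the conductor of $f$ is an ideal sheaf on $X_U$ isomorphic to $\omega_{X_U}\otimes f^*\omega_{X'}^{-1}$. For small $U$, both $\omega_{X_U}$ and $f^*\omega_{X'}$ are isomorphic to $L^{-r}$: the first by Lemma \ref{contraction}, and the second by adjunction. The conductor is therefore generated by a single function on $X_U$, which must be pulled back from $U$. This function is invertible outside a subset of $U$ of codimension at least two, so it is invertible. Hence $X_U\cong X'$.

Finally, $X'$ is smooth along $\{z\}\times\PS^r$. This says that $\sum x_i\,dy_i(z)\neq 0$ for all $x\neq 0$.
\end{proof}

\subsection{Proof of Theorem C}
Let $Z\subset A$ be the set of points over which the fibre has dimension $r$. By Lemma \ref{local} it is smooth, of codimension $r+1=g-1$. The same lemma shows that $X=\Proj\Sym\cF$, where the sheaf $\cF=a_*L$ is locally free of rank $r$ away from $Z$, and is locally isomorphic to
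\[ \coker\big((y_0,\dots,y_r)\colon\cO\to\cO^{r+1}\big) \]
along $Z$. So there is a resolution $0\to E_1\to E_0\to\cF\to 0$ by vector bundles, and $Z$, with its reduced structure, is the degeneracy scheme of $E_1\to E_0$.

Inside $\Proj\Sym E_0$, the variety $X$ is the zero scheme of a regular section of $E_1^\vee(1)$. Pushing forward the powers of $\eta$, we get
\[ \frac{c(E_1^\vee)}{c(E_0^\vee)}=\sum_{j\geq 0}a_*\eta^{r-1+j}=e^{\theta}. \]
Dualising and inverting gives $c(E_0)/c(E_1)=e^\theta$. By the Porteous formula \cite[Theorem 14.4]{Ful},
\[ [Z]=c_{r+1}(E_0-E_1)=\frac{\theta^{g-1}}{(g-1)!}. \]

Choose linear coordinates on $A$ in which $\theta=\sum\lambda_j\tau_j$, where $\tau_j=\frac{i}{2}dz_j\wedge d\bar z_j$ and the $\lambda_j$ are real and non-zero. Since $\int_A\theta^g/g!=1$, we have $\int_Z\tau_j=1/\lambda_j$. The left side is non-negative, so every $\lambda_j$ is positive. Thus $\theta$ is a principal polarisation, and $Z$ is a curve of minimal class.

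By the Matsusaka--Ran criterion \cite[\S 11.8]{BL}, $(A,\theta)$ is the product of the Jacobians of the components $Z_1,\dots,Z_c$ of $Z$, the isomorphism being induced by their inclusions. Their genera add up to $g$. Counting Euler characteristics of fibres, we find
\[ \chi(X)=r\,\chi(A)+\chi(Z)=2c-2g . \]
But $\chi(X)=\chi(C^{(2g-3)})=2-2g$ by \eqref{euler}. So $c=1$, and $A$ is the Jacobian of $Z$. The description of the fibres is Lemma \ref{local}. \qed

\appendix
\section{Cohomology of symmetric products}\label{cohomology}

Let $C$ be a smooth complex projective curve of genus $g$, and $u\colon C^{(n)}\to\Pic^n(C)$ the Abel map. Let $\eta$ be the class of the ample divisor $x+C^{(n-1)}$. We write $\theta$ both for the theta class and for its pullback by $u$. A symplectic basis $\alpha_i,\beta_i$ of $H^1(C;\Z)$ gives classes $\sigma_i=\alpha_i\beta_i$, with $\theta=\sum\sigma_i$.

The following facts are in \cite{Mac} and \cite{ACGH}. The map $u$ induces an isomorphism on $H^1(\,\cdot\,;\Z)$, and
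\begin{align}
H^2(C^{(n)};\Z)&=\Z\eta\oplus\Lambda^2H^1(C;\Z) && (n\geq 2),\label{H2}\\
K_{C^{(n)}}&=\theta+(g-1-n)\eta,\label{canonical}\\
\prod_{i=1}^m(\eta-\sigma_i)&=0 && (2m=n+1,\ m\leq g),\label{macdonald}\\
\chi(C^{(n)})&=(-1)^n\binom{2g-2}{n}.\label{euler}
\end{align}
The splitting \eqref{H2} respects Hodge structures. So for $n\geq 2$ every line bundle on $C^{(n)}$ is the product of a power of $\cO(x+C^{(n-1)})$ and a pullback by $u$.

Suppose that $r=n-g+1\geq 1$. Poincar\'e's formula reads
\begin{equation}\label{poincare}
u_*\eta^{r-1+j}=\frac{\theta^j}{j!}\qquad(j\geq 0),
\end{equation}
and the lower powers of $\eta$ push forward to zero. It allows one to recover $\theta^2$ from the canonical class.

\begin{Lem}
For $r\geq 1$,
\begin{equation}\label{square}
u_*\big((-K_{C^{(n)}})^{r+1}\big)=-\tfrac12\,r^r\,\theta^2 .
\end{equation}
\end{Lem}

\begin{proof}
Expand $(r\eta-\theta)^{r+1}$ and apply \eqref{poincare}. Three terms survive, and their sum is
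\[ \Big(\tfrac12r^{r+1}-(r+1)r^r+\tbinom{r+1}{2}r^{r-1}\Big)\theta^2=-\tfrac12r^r\theta^2. \qedhere \]
\end{proof}

\end{document}
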